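\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Clear}{\textsf{Clear}}
\DeclareMathOperator{\dist}{dist}

\title{An Elementary Proof of the Nearly-Linear Bound\\
for Chasing Nested Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In nested convex body chasing, an online player must keep a point inside a
shrinking convex subset of $\R^d$ while moving as little as possible. Argue,
Bubeck, Cohen, Gupta and Lee~\cite{ABCGL} showed that competitive ratio
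$O(d\log d)$ is achievable in every norm. Their proof relies on volume
inequalities for centroids, and the shortest later proof relies on an integral
identity for the Steiner point.

We give a proof by counting. The algorithm covers a ball by smaller balls and
visits them recursively in random order. Its analysis consists of a harmonic
sum and a geometric series. Convexity is used once, to replace the random
position by its mean.
\end{abstract}

\section{Introduction}

An instance of \emph{convex body chasing} consists of a norm $\|\cdot\|$ on
$\R^d$, an initial position $x_0$, and nonempty closed convex sets
$K_1,\dots,K_T\subseteq\R^d$, called requests. An online algorithm, which does
not know $T$, must \emph{serve} $K_t$ by naming a point $x_t\in K_t$ before it
is shown $K_{t+1}$. It pays
\[
  \sum_{t=1}^T\|x_t-x_{t-1}\|.
\]
It is \emph{$\alpha$-competitive} if this never exceeds $\alpha$ times the
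least cost $\OPT$ achievable in hindsight.

The problem is due to Friedman and Linial~\cite{FL93}. Our subject is the
\emph{nested} case $K_1\supseteq\dots\supseteq K_T$, where
$\OPT=\dist(x_0,K_T)$. Bansal et al.~\cite{BBEKU} obtained the first ratio for
this case that depends only on $d$. Argue et al.~\cite{ABCGL} then proved the
following theorem, of which we give a new proof.

\begin{theorem}[Main Theorem]\label{thm:main}
Nested convex body chasing in any $d$-dimensional normed space has a
deterministic algorithm with competitive ratio $O(d\log d)$.
\end{theorem}

The explicit ratio we obtain is $32+16d\ln(30d^2)$, for all $d\ge1$. The proof
consists of Claim~\ref{claim:reduction}, Lemmas~\ref{lem:cover}
and~\ref{lem:calls}, and Theorem~\ref{thm:move}, and it quotes no result from
the literature.

\paragraph{Our Technique.}
Suppose that $N$ shops close one after another, in a fixed but unknown order.
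We go through the shops in random order, skipping those already closed and
staying in each open one until it closes. We enter the $j$th shop on our list
only if it outlasts the previous $j-1$, and this has probability at most
$1/j$. So on average we enter at most $1+\ln N$ shops.

Now let the shops be $N\le(3/\eps)^d$ balls of radius $\eps$ that cover the
unit ball, and call a ball open as long as it meets the request. Travelling
between the balls costs $O(d\log(1/\eps))$. Serving requests within a ball is
the original problem scaled down by $\eps$, so we recurse. For $\eps$ of order
$1/d^2$ we have $\eps(1+\ln N)\le1/2$, and the cost bound halves from each
level of the recursion to the next.

\paragraph{Comparison with Earlier Proofs.}
The proof in~\cite{ABCGL} recurses on the dimension and tracks the volume of a
projection of the request. It uses John's theorem, Gr\"unbaum's theorem, an
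ellipsoid approximation, and a bound on volumes of projections.

The simplest earlier proof that we know follows the Steiner point. It is due to
Bubeck, Klartag, Lee, Li and Sellke~\cite{BKLLS} for the Euclidean norm and to
Sellke~\cite[Section~3]{Sellke} for all norms, and it gives the better ratio
$O(d)$. After the same doubling reduction that we use, it is a short
telescoping argument based on the equality of two integral formulas for the
Steiner point. One formula gives feasibility and the other bounds the
movement. Their equality carries the weight of the proof. It needs the
almost-everywhere differentiability of the support function, the identification
of its gradient, and the divergence theorem on the possibly nonsmooth dual
ball, written in terms of the cone measure.

The argument here needs no center of a convex body, no duality and no
vector calculus. The analysis depends on the requests only through which balls
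they meet, so the randomized algorithm works equally well for nested closed
sets that are not convex. The logarithm is also not inherent to the method:
Section~\ref{sec:linear}, which is not needed for Theorem~\ref{thm:main},
recovers the ratio $O(d)$ by putting weights on the small balls.

\subsection{Other Related Work}

The harmonic bound above is the one behind the randomized algorithm of Borodin,
Linial and Saks~\cite{BLS} for uniform metrical task systems. Meyerson,
Nanavati and Poplawski~\cite{MNP} and Gupta and Lewi~\cite{GL} applied such a
bound recursively in online matching, on trees whose scales shrink by a
logarithmic factor per level. These are the closest arguments to ours that we
know. The idea of making a recursive call cheap by running it at a polynomially
small scale is already in~\cite{ABCGL}. Section~\ref{sec:linear} uses
exponential weights with switching costs, as in Blum and Burch~\cite{BB}, and
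combines algorithms recursively in the spirit of~\cite{BBBT}. Our contribution
is the observation that these tools, applied to a plain covering by balls, can
replace the convex geometry in nested chasing.

For the $\ell_\infty$ norm the ratio is $\Omega(d)$ even on nested
instances~\cite{FL93}, and~\cite{BKLLS} determines the nested ratio for every
$\ell_p$ norm up to a logarithmic factor. Without nesting, the first finite
bound in all dimensions appeared in~\cite{BLLS}. Linear bounds followed
in~\cite{AGGT,Sellke}, and Christianson~\cite{Chr} recently proved a linear
lower bound for every norm. Papazov~\cite{Pap} showed that bounded doubling
dimension does not bound the deterministic ratio for nested requests in metric
spaces. Thus covering numbers alone cannot give Theorem~\ref{thm:main}; we also
need to be able to take averages.

\subsection{Reductions}\label{sec:reductions}

The \emph{pending request} is the first request not yet served. Once $K_T$ has
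been served, we regard the pending request as empty. Thus the pending request
only shrinks, and \emph{once it misses a ball, it misses that ball forever}.

We let an algorithm walk through extra points and charge it the length of the
whole walk. By the triangle inequality this can only overstate its cost.
Randomized algorithms are analyzed on a fixed request sequence. Ours draws one
random permutation of a finite set per request, so all expectations are finite
averages.

A \emph{clearing procedure} is called at the center of a ball $B$ that meets
the pending request. It serves some requests online, not necessarily at points
of $B$. It ends at the center of $B$, with a pending request that misses $B$.

The next claim combines two standard steps, doubling~\cite{BBEKU,ABCGL} and
averaging~\cite{BGKPSS,Sellke}.

\begin{claim}\label{claim:reduction}
Suppose that a randomized clearing procedure has expected cost at most $Cr$ on
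every ball of radius $r$ and every nested request sequence. Then nested convex
body chasing has a deterministic $4C$-competitive algorithm.
\end{claim}

\begin{proof}
Stay at $x_0$ until a request excludes it, and let $r_0\in(0,\OPT]$ be the
distance to that request. For $r=r_0,2r_0,4r_0,\dots$ in turn, clear the ball
of radius $r$ about $x_0$ if it meets the pending request. Every request meets
all large enough balls, so every request gets served. If we clear a ball of
radius $r>r_0$, then the pending request contains $K_T$ and misses the ball of
radius $r/2$, so $r\le2\,\OPT$. The radii that can be used therefore sum to at
most $4\,\OPT$, and the expected cost is at most $4C\cdot\OPT$.

Let $X_t\in K_t$ be the random point that serves $K_t$. The deterministic
algorithm plays $x_t=\E X_t$. This point depends only on $K_1,\dots,K_t$, it
lies in $K_t$ by convexity, and $\|x_t-x_{t-1}\|\le\E\|X_t-X_{t-1}\|$.
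\end{proof}

\section{Preliminaries}

All balls are closed balls of the given norm. The only geometric fact we need
is the textbook covering bound.

\begin{lemma}\label{lem:cover}
For $0<\eps\le1$, the unit ball is covered by $N\le(3/\eps)^d$ balls of radius
$\eps$ whose centers lie in it.
\end{lemma}

\begin{proof}
If points of the unit ball are pairwise more than $\eps$ apart, then the balls
of radius $\eps/2$ about them are disjoint and lie in a ball of radius $3/2$.
Comparing volumes, there are at most $(3/\eps)^d$ such points. Take a maximal
set of such points as the centers.
\end{proof}

Given $\eps$, fix one such cover. Translating and scaling it covers any ball
$B$ of radius $r$ by $N$ balls of radius $\eps r$ centered in $B$. We call
these the \emph{children} of $B$.

\section{A Covering-Based Algorithm}

By Claim~\ref{claim:reduction}, it remains to clear a ball of radius $r$ at
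expected cost $O(rd\log d)$. Set
\[
  \eps=\frac1{10d^2}
  \qquad\text{and}\qquad
  H=1+\frac12+\dots+\frac1N .
\]
Since $\ln30\le4$ and $\ln d\le d-1$,
\begin{equation}\label{eq:H}
  H\le1+d\ln(30d^2)\le5d^2,
  \qquad\text{so}\qquad
  \eps H\le\tfrac12 .
\end{equation}

\subsection{The \Clear{} Algorithm}

\medskip\hrule\smallskip
\noindent\textbf{Algorithm} $\Clear(B)$
\smallskip\hrule
\begin{enumerate}
\item Walk to a point of $B$ that lies in the pending request (chosen by any
  fixed rule), serve that request, and walk back to the center of $B$.
\item Go through the children of $B$ in a fresh uniformly random order. For
  each child $B'$, if the request now pending meets $B'$, then walk to the
  center of $B'$, call $\Clear(B')$, and walk back to the center of $B$.
\end{enumerate}
\hrule\bigskip

Each call serves a request in Step~1, so there are at most $T$ calls and all of
them return. When $\Clear(B)$ returns, the pending request misses $B$. To see
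this, assume inductively that it holds for the recursive calls. Then each
child, whether called or skipped, is missed from the end of its turn onward,
and the children cover $B$. So \Clear{} is a clearing procedure.

\paragraph{An Example.}
Let $B=[-1,1]$, with ten intervals of length $1/5$ as its children, and let
$K_t=[a_t,1]$, where $a_t$ creeps up from $-1$ to $1$. Going through the
children from left to right, we would call all ten. In a random order, we call
a child only if it lies to the right of all the children listed before it. On
average this happens fewer than three times.

\subsection{Cost Analysis}

\begin{lemma}\label{lem:calls}
Conditioned on everything that precedes it, a call $\Clear(B)$ calls at most
$H$ of the children of $B$ in expectation.
\end{lemma}

\begin{proof}
Let the \emph{lifetime} of a child be the number of requests among
$K_1,\dots,K_T$ that meet it. By nesting, $K_t$ meets a child exactly when $t$
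is at most its lifetime. If the $j$th child in the random order is called, then
the pending request meets it and misses the $j-1$ earlier children. So its
lifetime is strictly the largest among the first $j$. Lifetimes do not depend
on the random order, so by symmetry this has probability at most $1/j$. Now sum
over $j\le N$.
\end{proof}

\begin{theorem}\label{thm:move}
On a ball of radius $r$, the expected cost of \Clear{} is at most $4(1+H)r$.
\end{theorem}

\begin{proof}
Let $n_k$ be the expected number of calls at recursion depth $k$. Then $n_0=1$,
and Lemma~\ref{lem:calls} gives $n_{k+1}\le Hn_k$, so $n_k\le H^k$. A call at
depth $k$ makes one round trip in Step~1 and one for each child that it calls.
Each of these trips has length at most $2\eps^kr$. By~\eqref{eq:H}, the
expected cost is at most
\[
  \sum_{k\ge0}2\eps^kr\,(n_k+n_{k+1})
  \;\le\;2(1+H)r\sum_{k\ge0}(\eps H)^k
  \;\le\;4(1+H)r. \qedhere
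\]
\end{proof}

Claim~\ref{claim:reduction} now gives a deterministic algorithm with ratio
$16(1+H)\le32+16d\ln(30d^2)$. This completes the proof of
Theorem~\ref{thm:main}.

\subsection{A Supplement: Removing the Logarithm}\label{sec:linear}

We needed a small $\eps$ because the cost inside a child was multiplied by
about $\ln N$. If we favor the children in which little movement has occurred,
then $\ln N$ is added instead, and a constant $\eps$ suffices. This gives
another proof of the known linear bound~\cite{Sellke}, with a worse constant.

\begin{theorem}\label{thm:linear}
The ratio in Theorem~\ref{thm:main} can be improved to $O(d)$.
\end{theorem}

\begin{proof}
Now take $\eps=1/4$, so that $N\le12^d$, and put $C=8+12\ln N$. Let $B$ be a
ball of radius $r$, and let $L_1\supseteq L_2\supseteq\cdots$ be nonempty
convex subsets of $B$. We define points $z_t=A_B(L_1,\dots,L_t)\in L_t$ by
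recursion on $t$, for all balls at once. Let $z_1$ be a point of $L_1$, chosen
by any fixed rule. For $t\ge2$ and each child $B_i$ that meets $L_t$, let
\[
  y_{t,i}=A_{B_i}(L_2\cap B_i,\dots,L_t\cap B_i),
  \qquad
  w_{t,i}=\exp\Big(-\frac1r\sum_{s=3}^t\|y_{s,i}-y_{s-1,i}\|\Big).
\]
The other children get $w_{t,i}=0$, and terms with coefficient zero are omitted
from all sums. Set $W_t=\sum_iw_{t,i}$, $p_{t,i}=w_{t,i}/W_t$ and
$z_t=\sum_ip_{t,i}\,y_{t,i}$. This point lies in $L_t$ by convexity.

We show by induction on $m$ that $\sum_{t=2}^m\|z_t-z_{t-1}\|\le Cr$. The case
$m=1$ is trivial, so let $m\ge2$ and scale so that $r=1$. For $t\ge3$, put
$\Delta_t=\ln(W_{t-1}/W_t)$ and write
\[
  z_t-z_{t-1}
  =\sum_ip_{t,i}\,(y_{t,i}-y_{t-1,i})
  +\sum_i(p_{t,i}-p_{t-1,i})\,y_{t-1,i}.
\]
The first sum has norm at most $\sum_ip_{t,i}\ln(w_{t-1,i}/w_{t,i})$, which is
at most $\Delta_t$ by concavity of the logarithm. Weights never increase, so
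$p_{t-1,i}\ge e^{-\Delta_t}p_{t,i}$. The second sum therefore shifts mass at
most $1-e^{-\Delta_t}\le\Delta_t$ between points of $B$, and has norm at most
$2\Delta_t$. Also $W_2\le N$, and the inductive hypothesis for any child that
meets $L_m$ gives $W_m\ge e^{-C/4}$. Since $\|z_2-z_1\|\le2$,
\[
  \sum_{t=2}^m\|z_t-z_{t-1}\|
  \le2+3\ln\frac{W_2}{W_m}
  \le2+3\ln N+\frac{3C}4=C.
\]

To clear $B$, run $A_B$ on the intersections of the remaining requests with $B$
for as long as they are nonempty, and then return to the center. This costs at
most $(C+2)r$, so Claim~\ref{claim:reduction} gives the ratio $4(C+2)=O(d)$.
\end{proof}

\end{document}
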